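# Tensor K-matrices from highest weight vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appel and Vlaar proved that the tensor K-matrix of a Kac–Moody quantum symmetric pair $B\subset U$ has its first leg in $B$, up to a Cartan factor, and therefore acts on weight modules over $B$. We give a short proof. If $V$ has highest weight vector $v$, then $B\otimes v$ generates the $B$-module $B\otimes V$. The K-matrix is an intertwiner, so it suffices to check the claim on $B\otimes v$, where it is evident. The same observation proves the coproduct formula for the quasi K-matrix. We also give a direct proof of their maximality theorem for $B$.

## 1. Statements

### Notation

We use the conventions of [AV]. Let $U=U^-U^0U^+$ be the quantum group of a symmetrizable Kac–Moody algebra $\mathfrak g$ over $\overline{\mathbb C(q)}$. Its generators are $E_i,F_i$ for $i\in I$, and $K_h$ for $h$ in the extended coroot lattice $Y$. The coproduct is
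$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_h=K_h\otimes K_h .$$
Let $P$ and $Q$ be the weight and root lattices, and put $U^{\ge0}=U^0U^+$. For $\beta\in Q$, the element $K_\beta\in U^0$ acts on weight $\lambda$ by $q^{(\beta,\lambda)}$, and $K_i=K_{\alpha_i}$.

Fix a generalized Satake diagram $(X,\tau)$, with $\tau$ extended to $Y$ as in [AV]. Then $\theta=-w_X\tau$ is an isometric involution of $P$ and $Y$ which fixes $Q_X$ pointwise. Let $U_X\subset U$ be the finite type quantum group of $X$.

Fix parameters $(\boldsymbol\gamma,\boldsymbol\sigma)$ as in [AV22, Def. 6.11]. In particular, $\sigma_i=0$ unless $\theta\alpha_i=-\alpha_i$. Define an automorphism $\psi$ of $U$ by
$$\psi^{-1}=\operatorname{Ad}(\mathcal S)\circ\omega\circ\tau\circ\operatorname{Ad}(\boldsymbol\gamma^{-1}).$$
Here $\omega$ is the Chevalley involution, and $\mathcal S$ is Lusztig's operator $T''_{w_X,1}$ followed by multiplication by $q^{(\theta\lambda,\lambda)/2+(\lambda,\rho_X)}$ on weight $\lambda$. The algebra $B=U_q(\mathfrak k)$ is generated by $E_j$ $(j\in X)$, $K_h$ $(h\in Y^\theta)$ and
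$$B_j=F_j\quad(j\in X),\qquad B_i=F_i+\psi^{-1}(F_i)+\sigma_iK_i^{-1}\quad(i\notin X).$$

We use three categories.

- $\mathcal O$ consists of the weight $U$-modules on which $U^+$ acts locally finitely.
- $\mathcal O^X\subset\mathcal O$ consists of the modules that are integrable over $U_X$.
- $\mathcal W_\theta$ consists of the $B$-modules $M=\bigoplus_{[\lambda]\in P/P^{-\theta}}M_{[\lambda]}$, where $K_h$ acts on $M_{[\lambda]}$ by $q^{\lambda(h)}$ for $h\in Y^\theta$. It contains the restrictions of modules in $\mathcal O$ and is stable under $-\otimes V$ for $V\in\mathcal O$.

Let $C^f$ act on $V_\lambda\otimes W_\mu$ by $q^{(f\lambda,\mu)}$, and put $C=C^{\mathrm{id}}$. The R-matrix is $R=C\Theta$, where $\Theta\in\prod_{\beta\in Q^+}U^-_{-\beta}\otimes U^+_\beta$ has constant term $1$. Let $\Theta_X$ be the part of $\Theta$ with $\beta\in Q_X^+$, and set
$$J=C^\theta\Theta_X,\qquad R^\psi=(\psi\otimes\mathrm{id})R=C^\theta\Theta^\psi,\qquad R^{\psi\psi}=(\psi\otimes\psi)R .$$
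Numerical subscripts denote tensor legs, and $R^\psi_{21}=(R^\psi)_{21}$.

The statements concern the *quasi K-matrix* of [BW1, BK], in the form given in [AV22, Lemma 8.1, Prop. 8.3]. It is a sum $\Upsilon=1+\sum y_\nu$ over nonzero $\nu\in Q^+$ with $\theta\nu=-\nu$, where $y_\nu\in U^+_\nu$, and it satisfies
$$\Upsilon b=\psi(b)\Upsilon\qquad(b\in B).\tag{0}$$
We use no other property of $\Upsilon$.

### Results

**Theorem A.** *Let $\mathbb K=R^\psi_{21}\,\Upsilon_2\,R$.*

*(a) On tensor products of modules in $\mathcal O$,*
$$\mathbb K\,\Delta(b)=(\mathrm{id}\otimes\psi)(\Delta b)\,\mathbb K\qquad(b\in B),\tag{1}$$
$$(\Delta\otimes\mathrm{id})(\mathbb K)=R^\psi_{32}\,\mathbb K_{13}\,R_{23},\tag{2}$$
$$(\mathrm{id}\otimes\Delta)(\mathbb K)=J_{23}^{-1}\,\mathbb K_{13}\,R^\psi_{23}\,\mathbb K_{12}.\tag{3}$$

*(b) We have $\mathbb K=C^{\mathrm{id}+\theta}\,\Xi_X\,\Xi$, where*
$$\Xi_X=C^{-1}(\Theta_X)_{21}C\in\prod_{\beta\in Q_X^+}U^+_\beta K_\beta\otimes K_{-\beta}U^-_{-\beta},\qquad \Xi=\Upsilon_1^{-1}\,\Theta\,\Delta(\Upsilon)\in\prod_{\beta\in Q^+}B\otimes U^+_\beta .$$

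*(c) This factorization defines an invertible operator $\mathbb K$ on $M\otimes V$, natural in $M\in\mathcal W_\theta$ and $V\in\mathcal O^X$. With the first factor in $\mathcal W_\theta$ and the others in $\mathcal O^X$, it satisfies (1)–(3) and the reflection equation*
$$R^{\psi\psi}_{32}\,\mathbb K_{13}\,R^\psi_{23}\,\mathbb K_{12}=\mathbb K_{12}\,R^\psi_{32}\,\mathbb K_{13}\,R_{23}.\tag{4}$$

The two products in (b) lie in the algebras called $\mathcal E_X^{\mathrm{op}}$ and $\mathcal E_\theta$ in [AV]. So Theorem A contains the main theorem of that paper, [AV, Thm. 5.6.1]. Its difficult part is the *support property*: the first leg of $\Xi$ lies in $B$.

**Theorem B.** *Put $\xi(x)=\Upsilon^{-1}\psi(x)\Upsilon$. Every subspace $H\subset U$ with $\Delta H\subset H\otimes U$ that is fixed pointwise by $\xi$ lies in $B$. Consequently*
$$B=\{x\in U:(\xi\otimes\mathrm{id})\Delta x=\Delta x\}.$$

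Intersecting with $U_q(\mathfrak g')$ gives the other principal result of [AV], Theorem 4.1.3. Our proof of Theorem A does not use Theorem B.

### Earlier proofs, and what is new

I know three earlier approaches to the support property.

1. **Recursion.** Bao and Wang introduced $\Xi$, in other conventions, and treated quasi-split type AIII/AIV [BW1, Prop. 3.5]. Kolb treated finite type [K20, Prop. 3.10], and this construction is used in Kac–Moody type in [BW3]. Kolb's is the shortest earlier proof I know. It derives an intertwining relation for $\Xi$ involving the bar involution of $B$, expands it on the generators $B_i$, and inducts on height using skew derivations.

2. **Classical limit.** Appel and Vlaar [AV] deduce the property from their maximality theorem. They prove that theorem at $q=1$, using Kolb's specialization theorem, the classical limit of $\Upsilon$, the Milnor–Moore theorem and an Iwasawa decomposition. This requires specializable parameters.

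3. **Star products.** Kolb and Yakimov [KY] express the tensor quasi K-matrix through $\Theta$ and the Letzter map. They first prove that a star product is short and construct an anti-automorphism of $B$. Their method also proves the existence of $\Upsilon$, which Theorem A presupposes.

What is new here is the proofs. We work with $\mathbb K$ itself, whose intertwining property (1) is formal, and evaluate it on highest weight vectors. The one tool is Lemma 2, a module-theoretic counterpart of the induction in approach 1. No intertwining relation for $\Xi$ has to be derived or expanded. We need no bar involution, skew derivation, star product or classical limit, and no basis or presentation of $B$. The specializability hypothesis of [AV] disappears.

Both [K20] and [AV] also import the formula for $\Delta(\Upsilon)$, which is proved by substantial calculations in [BK, §9] and [AV22, §7]. Here it is a second short application of Lemma 2.

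## 2. Preliminaries

We use the following standard facts.

**(F)** An element of $U$ that kills every integrable highest weight module is zero [ATL, Thm. 3.1].

**(R)** The R-matrix acts naturally on $N\otimes V$ for every weight module $N$ and every $V\in\mathcal O$. It satisfies
$$R\Delta(u)=\Delta^{\mathrm{op}}(u)R,\qquad(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},$$
and hence the Yang–Baxter equation [Lu, Chs. 4, 32].

**(B)** We have $\Delta B\subset B\otimes U$, $\;U_X\subset B$ and $B_i-F_i\in U^{\ge0}$. See [K14, §5] and [AV22, §6].

**(T)** The automorphism $\psi$ fixes $U_X$ pointwise, and $\psi(K_h)=K_{\theta h}$, $\psi(U_\beta)=U_{\theta\beta}$. On $V\otimes W$,
$$J\,\Delta(\psi u)=(\psi\otimes\psi)(\Delta^{\mathrm{op}}u)\,J\quad(V,W\in\mathcal O),\qquad R^{\psi\psi}_{21}J=J_{21}R\quad(V,W\in\mathcal O^X).$$
See [AV22, §6.7, Prop. 8.7]. These are statements about Lusztig's braid operators, and involve neither $B$ nor $\Upsilon$.

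### Matrices and series

Let $\mathcal A$ be the endomorphism algebra of the forgetful functor on $\mathcal O$. It contains $U$, by (F), and all sums $\sum_\nu u_\nu$ with $u_\nu\in U_\nu^+$.

Fix $V\in\mathcal O$ with a weight basis. An operator $T$ on $N\otimes V$, natural in $N\in\mathcal O$, is a matrix with *entries* $T_{w'w}\in\mathcal A$:
$$T(n\otimes w)=\sum_{w'}T_{w'w}\,n\otimes w'.$$
Column-finite matrices form an algebra, which acts on $\mathcal A\otimes V$ by the same formula. So any identity between column-finite operators also holds on $\mathcal A\otimes V$.

A *series* is an element $T=\sum T_\beta$ of the algebra $\prod_{\beta\in Q^+}\mathcal A\otimes U^+_\beta$. A series is column-finite on every $V\in\mathcal O$. If $v$ is a highest weight vector, a series acts on $N\otimes v$ through its constant term.

The elements $\Theta,\Theta_X,\Theta^\psi$ are series with constant term $1$. Also, $\Delta(\Upsilon)$ is a series with constant term $\Upsilon\otimes1$. Indeed, each $U^+_\beta$ is finite-dimensional, and
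$$\Delta(y_\nu)\in y_\nu\otimes1+\sum_{\beta\ne0}U^+_{\nu-\beta}K_\beta\otimes U^+_\beta .$$

**Lemma 1.** *Let $S\subset\mathcal A$ be a subspace. If the entries of a series $T$ on all integrable highest weight modules lie in $S$, then $T\in\prod_\beta S\otimes U^+_\beta$.*

*Proof.* Let $\ell$ be a linear form on $\mathcal A$ vanishing on $S$. Then $\sum_\beta(\ell\otimes\mathrm{id})T_\beta$ kills all these modules. Its terms have distinct weights, so each is zero by (F). ∎

### The explicit factor

Put
$$D=J_{21}C=C^{\mathrm{id}+\theta}\,\Xi_X .$$
For $x\in U_\alpha$ and $y\in U_\beta$ we have $C^{-1}(x\otimes y)C=xK_{-\beta}\otimes K_{-\alpha}y$. Hence $\Xi_X$ and its inverse lie in the first product in (b). Since $U_X$ acts locally finitely on modules in $\mathcal O^X$, they are column-finite on these modules, with entries in $U_X$.

For $\mu\in P$ and $M\in\mathcal W_\theta$, let $z_\mu$ act on $M_{[\lambda]}$ by $q^{(\lambda+\theta\lambda,\mu)}$. Restricting to $\mathcal O$, we also regard $z_\mu$ as an element of $\mathcal A$. The operator $C^{\mathrm{id}+\theta}$ acts on $M\otimes V_\mu$ as $z_\mu\otimes1$, and
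$$z_\mu z_\nu=z_{\mu+\nu},\qquad\Delta z_\mu=z_\mu\otimes z_\mu,\qquad z_\beta=K_{\beta+\theta\beta}\in B\ \ (\beta\in Q),\qquad z_\mu B=Bz_\mu .\tag{5}$$
For the last rule, note that each generator of $B$ is homogeneous modulo $P^{-\theta}$. Conjugation by $z_\mu$ therefore multiplies it by a nonzero scalar, independent of $M$. We conclude:

**(D)** If $V\in\mathcal O^X$ has all its weights in $\lambda+Q$, then $D^{\pm1}$ is column-finite on $V$ with entries in $z_\lambda^{\pm1}B$.

## 3. Proof of Theorem A

### The generation lemma

**Lemma 2.** *Let $M$ be any $B$-module, and let $V$ be a highest weight $U$-module with highest weight vector $v$. Then $M\otimes v$ generates the $B$-module $M\otimes V$.*

*Proof.* By (B), the element
$$\Delta B_i-1\otimes F_i=F_i\otimes K_i^{-1}+\Delta(B_i-F_i)$$
lies in $(B\otimes U)\cap(U\otimes U^{\ge0})=B\otimes U^{\ge0}$. Let $V_{\le n}$ be the span of the vectors $F_{i_1}\cdots F_{i_k}v$ with $k\le n$. It is stable under $U^{\ge0}$. So for $m\in M$ and $w\in V_{\le n}$,
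$$m\otimes F_iw\in\Delta(B_i)(m\otimes w)+M\otimes V_{\le n}.$$
Induct on $n$. ∎

For trivial $M$ this is the familiar fact that $V=Bv$; compare [BW2, Lemma 6.2]. The support property will come from taking $M=B$.

### Step 1. The coproduct of $\Upsilon$

We claim that, on tensor products of modules in $\mathcal O$,
$$J\,\Delta(\Upsilon)=\Upsilon_2\,R^\psi\,\Upsilon_1 .\tag{6}$$
Each side $T$ satisfies $T\Delta(b)=(\psi\otimes\psi)(\Delta^{\mathrm{op}}b)\,T$ for $b\in B$. For the left side, use (0) and (T). For the right side, move $\Delta b\in B\otimes U$ through the three factors using (0), (R) and (0).

After left multiplication by $C^{-\theta}$, the two sides become
$$\Theta_X\,\Delta(\Upsilon)\qquad\text{and}\qquad\Big(1+\sum K_{-\theta\nu}\otimes y_\nu\Big)\Theta^\psi\,\Upsilon_1 .$$
Both are series with constant term $\Upsilon\otimes1$. So the two sides of (6) agree on $N\otimes v$ whenever $N\in\mathcal O$ and $V$ is a highest weight module with highest weight vector $v$. By Lemma 2 they agree on $N\otimes V$. Lemma 1 with $S=0$, applied to the difference of the two series, gives (6).

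### Step 2. The formal identities

This step is the usual computation, going back to Sklyanin [Sk]; compare [K20, Lemma 2.9] and [AV, App. B].

Identity (1) follows by moving $\Delta b$ through $R$, $\Upsilon_2$ and $R^\psi_{21}$, using (R), (0) and (R). Identity (2) follows from (R):
$$(\Delta\otimes\mathrm{id})(\mathbb K)=R^\psi_{32}R^\psi_{31}\,\Upsilon_3\,R_{13}R_{23}.$$
For (3), facts (T) and (R) give $J_{23}\,(\mathrm{id}\otimes\Delta)(R^\psi_{21})=R^\psi_{31}R^\psi_{21}J_{23}$. By (6) and the Yang–Baxter equation,
$$\begin{aligned}
J_{23}\,(\mathrm{id}\otimes\Delta)(\mathbb K)&=R^\psi_{31}R^\psi_{21}\cdot\Upsilon_3R^\psi_{23}\Upsilon_2\cdot R_{13}R_{12}\\
&=R^\psi_{31}\Upsilon_3\,\big(R^\psi_{21}R^\psi_{23}R_{13}\big)\,\Upsilon_2R_{12}\\
&=R^\psi_{31}\Upsilon_3\,\big(R_{13}R^\psi_{23}R^\psi_{21}\big)\,\Upsilon_2R_{12}=\mathbb K_{13}R^\psi_{23}\mathbb K_{12}.
\end{aligned}$$
This proves (a).

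Next, $\Upsilon$ commutes with $U_X$ by (0) and (T). It commutes with every $z_\mu$ because its weights satisfy $\nu+\theta\nu=0$. So $\Upsilon_1$ commutes with $D$. Exchanging the legs in (6), we obtain
$$\mathbb K=\Upsilon_1^{-1}J_{21}\,\Delta^{\mathrm{op}}(\Upsilon)\,R=\Upsilon_1^{-1}J_{21}\,C\Theta\,\Delta(\Upsilon)=D\,\Xi .$$
Here $\Xi=\Upsilon_1^{-1}\Theta\,\Delta(\Upsilon)$ is a series with constant term $1$.

### Step 3. The support property

Let $V$ be an integrable highest weight module, with highest weight vector $v$ of weight $\lambda$. Since $\mathbb K=D\,\Xi$ is column-finite on $V$, it acts on $\mathcal A\otimes V$ and satisfies (1) there. On $\mathcal A\otimes v$ it agrees with $D$. Lemma 2 with $M=B$ now gives
$$\mathbb K(B\otimes V)=\mathbb K\,\Delta(B)(B\otimes v)=(\mathrm{id}\otimes\psi)(\Delta B)\,D(B\otimes v)\subset z_\lambda B\otimes V,$$
where products denote linear spans. The inclusion uses (D), $\Delta B\subset B\otimes U$ and $Bz_\lambda=z_\lambda B$.

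Applying $D^{-1}$ yields $\Xi(B\otimes V)\subset B\otimes V$. So the entries of $\Xi$ on $V$ lie in $B$. By Lemma 1, $\Xi\in\prod_\beta B\otimes U^+_\beta$. This proves (b).

### Step 4. Weight modules over $B$

By (b), each factor of $C^{\mathrm{id}+\theta}\,\Xi_X\,\Xi$ acts naturally on $M\otimes V$ for $M\in\mathcal W_\theta$ and $V\in\mathcal O^X$. The factor $D$ is invertible. So is $\Xi$, because its constant term is $1$.

To check (1)–(3) on $M\otimes V$ and $M\otimes V\otimes W$, decompose $V$ and $W$ into direct summands. We may then assume that their weights lie in single cosets $\lambda+Q$ and $\mu+Q$.

Write the difference of the two sides as a matrix in a weight basis of $V$, or of $V\otimes W$. All the matrices involved are column-finite, and operators acting only on legs 2 and 3 have scalar entries. By (b), (D), (5) and $\Delta B\subset B\otimes U$, every entry of the difference has the form $z_\nu b$, with $b\in B$ independent of $M$. Here $\nu$ is $\lambda$, $\mu$ and $\lambda+\mu$ for (1), (2) and (3), respectively.

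By (a), $z_\nu b$ kills every $M\in\mathcal O$. Hence $b=0$ by (F), and (1)–(3) hold for all $M\in\mathcal W_\theta$.

Finally, use (3), then (T), then naturality of $\mathbb K$ in its second argument:
$$R^{\psi\psi}_{32}\,\mathbb K_{13}R^\psi_{23}\mathbb K_{12}=J_{32}R_{23}\,(\mathrm{id}\otimes\Delta)(\mathbb K)=J_{32}\,(\mathrm{id}\otimes\Delta^{\mathrm{op}})(\mathbb K)\,R_{23}.$$
By (3) with legs 2 and 3 exchanged, this equals $\mathbb K_{12}R^\psi_{32}\mathbb K_{13}R_{23}$. This proves (4) and completes the proof of Theorem A. ∎

**Remark.** Lemma 2 also characterizes $\mathbb K$ without reference to $\Upsilon$. Let $M\in\mathcal W_\theta$, and let $V\in\mathcal O^X$ be a highest weight module with highest weight vector $v$. Then $\mathbb K$ is the unique $B$-linear map $M\otimes V\to M\otimes\psi^*V$ that agrees with $D$ on $M\otimes v$.

## 4. Proof of Theorem B

We extract leading coefficients with the coproduct, a standard device for coideals; compare [Le].

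**Claim.** *If $x=eK_h$ with $e\in U^+$ and $h\in Y$, and $\Upsilon x=\psi(x)\Upsilon$, then $x\in B$.*

Grade $U$ by $d(\sum n_i\alpha_i)=\sum_{i\notin X}n_i$. Since $d\circ\theta=-d$, the map $\psi$ reverses degrees. Every term $y_\nu$ of $\Upsilon-1$ has positive degree, because $\theta\nu=-\nu\neq0$ while $\theta$ fixes $Q_X$.

Assume $x\ne0$, and let $r\le s$ be the least and greatest degrees occurring in $x$. Then $r\ge0$. By (F), we may compare the two sides of $\Upsilon x=\psi(x)\Upsilon$ weight by weight. Their least degrees are $r$ and $-s$, so $r=s=0$. Thus $e\in U_X$, and the degree zero parts give $eK_h=\psi(x)=eK_{\theta h}$. Hence $\theta h=h$ and $x\in B$, proving the claim.

Now let $H$ be as in the theorem. By (0) and (B), we may replace $H$ by $H+B$ and assume $B\subset H$.

Choose a basis of $U^-$ consisting of monomials $F_{\mathbf i}=F_{i_1}\cdots F_{i_n}$. Write $|\mathbf i|=n$ and $B_{\mathbf i}=B_{i_1}\cdots B_{i_n}$. The spaces
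$$\mathcal F_n=\bigoplus_{|\mathbf i|\le n}F_{\mathbf i}U^{\ge0},\qquad\mathcal F_{-1}=0,$$
form an exhaustive algebra filtration of $U$. For $|\mathbf i|=n$,
$$B_{\mathbf i}-F_{\mathbf i}\in\mathcal F_{n-1},\qquad\Delta F_{\mathbf i}-1\otimes F_{\mathbf i}\in U\otimes\mathcal F_{n-1}.\tag{7}$$

We show $H\cap\mathcal F_n\subset B$ by induction on $n$. Write $x\in H\cap\mathcal F_n$ as $x=\sum F_{\mathbf i}\,e_{\mathbf i,h}K_h$ with $e_{\mathbf i,h}\in U^+$. Fix $h$ and $\mathbf i$ with $|\mathbf i|=n$. Using the counit $\varepsilon$, define a linear form on $U$ by
$$\ell(F_{\mathbf j}\,e\,K_k)=\delta_{\mathbf i\mathbf j}\,\delta_{hk}\,\varepsilon(e)\qquad(e\in U^+).$$
It vanishes on $\mathcal F_{n-1}$. By (7) and $\Delta U^+\subset U^{\ge0}\otimes U^+$,
$$e_{\mathbf i,h}K_h=(\mathrm{id}\otimes\ell)\Delta x\in H .$$
By the claim, this element lies in $B$. Therefore
$$b=\sum_{|\mathbf i|=n,\ h}B_{\mathbf i}\,e_{\mathbf i,h}K_h\in B,$$
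and $x-b\in H\cap\mathcal F_{n-1}$ by (7). By induction $x\in B$. Thus $H\subset B$.

For the last assertion, elements of $B$ satisfy $(\xi\otimes\mathrm{id})\Delta x=\Delta x$ by (0) and (B). Conversely, suppose $x$ satisfies this equation. Then $\{(\mathrm{id}\otimes\ell)\Delta x:\ell\in U^*\}$ is a right coideal which contains $x$ and is fixed pointwise by $\xi$. So $x\in B$. ∎
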